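# Convex $C^{1,1}$ extension from one identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of the Azagra–Mudarra theorem on convex $C^{1,1}$ extension of jets from an arbitrary subset of a Hilbert space, with the sharp constant. At each point separately, we choose the slope that allows the smallest function value. A translation identity shows that all these choices are compatible. The extension argument uses only inner-product algebra and the convergence of Cauchy sequences.

## 1. Introduction

Let $H$ be a real Hilbert space with norm $|\cdot|$. Write $C^{1,1}(H)$ for the Fréchet differentiable functions on $H$ with Lipschitz gradient. A *jet* on $E\subset H$ is a pair of maps $f:E\to\mathbb R$, $G:E\to H$. For $M>0$, consider the condition

$$
f(x)\ \ge\ f(y)+\langle G(y),x-y\rangle+\frac1{2M}|G(x)-G(y)|^2\qquad\text{for all }x,y\in E. \tag{CW}
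$$

**Theorem.** *Let $(f,G)$ be a jet on an arbitrary set $E\subset H$, and let $M>0$. There is a convex $F\in C^{1,1}(H)$ with*

$$
F|_E=f,\qquad \nabla F|_E=G,\qquad \operatorname{Lip}(\nabla F)\le M
$$

*if and only if $(f,G)$ satisfies* (CW). *In that case $(F,\nabla F)$ satisfies* (CW) *on all of $H$ with the same $M$. If $E\neq\emptyset$, one can take*

$$
F(x)=\min_{v\in H}\ \sup_{a\in E}\Big\{f(a)+\langle G(a),x-a\rangle+\frac1{2M}|v-G(a)|^2\Big\}, \tag{1}
$$

*and the minimizing $v$ is $\nabla F(x)$.*

This contains the main theorem of Azagra and Mudarra [AM, Theorem 1.3] at full strength.

### Previous proofs

The proof in [AM] adds one point at a time. It uses Zorn's lemma, weak compactness, Kirszbraun's lemma on intersections of balls, and a long computation with four points.

The simplest proofs of the full theorem that I know of are the following two.

- Azagra, Le Gruyer and Mudarra [ALM] take the convex envelope of an infimum of paraboloids.
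- Daniilidis, Haddou, Le Gruyer and Ley [DHLL] take a limit of Lasry–Lions regularizations of the supremum of the tangent planes.

For finite subsets of $\mathbb R^d$, the criterion is due to Taylor, Hendrickx and Glineur [THG], who use Fenchel conjugation. Drori [D] gave another construction in that setting, through a quadratic program.

### What is new

The contribution is the proof. The function (1) is already known. Florea and Nesterov [FN, §2] use this formula for finitely many samples of a given smooth convex function in finite dimensions, and they prove its smoothness by duality. The substitution $z=x-v/M$ also shows that (1) is a Moreau envelope [Mo], namely the regularization in [DHLL] at the endpoint $\varepsilon=1/M$.

The new step, to my knowledge, is to verify (CW) *directly* for the pair (minimum value, minimizer) in (1), before anything is known about its convexity, continuity or differentiability. This takes one line, (6) below, and rests on the translation identity (4). That identity is implicit in the Moreau-envelope form and in [FN, §2.4.2], but [FN] does not use it to prove smoothness.

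This step makes the regularity and duality theorems of the earlier proofs unnecessary. Section 2 is the entire proof, and Section 3 compares it with its predecessors.

## 2. The proof

Dividing $f$ and $G$ by $M$, we assume throughout this section that $M=1$.

### 2.1. Two elementary facts

Both facts are classical. For the first see [Mo], and for the second see [N, Theorem 2.1.5] or [AM]. We prove them so that no work is left to a citation.

**Lemma 1.** *Let $\varphi=\sup_i\varphi_i$ for a nonempty family of functions $\varphi_i(v)=c_i+\frac12|v-p_i|^2$ on $H$. If $\varphi$ is finite somewhere, then there is $p\in H$ with $\varphi(p)$ finite and*

$$
\varphi(v)\ge\varphi(p)+\tfrac12|v-p|^2\qquad\text{for all }v\in H .
$$

*Proof.* The number $m=\inf\varphi$ is finite, since $\varphi\ge c_i$. For $0<t<1$, expanding squares gives

$$
\varphi_i\big((1-t)u+tv\big)+\tfrac12t(1-t)|u-v|^2=(1-t)\varphi_i(u)+t\varphi_i(v).
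$$

Taking suprema, we get

$$
m+\tfrac12t(1-t)|u-v|^2\le(1-t)\varphi(u)+t\varphi(v). \tag{2}
$$

With $t=\frac12$, this shows that a minimizing sequence $(u_n)$ is Cauchy. Its limit $p$ satisfies $\varphi_i(p)=\lim_n\varphi_i(u_n)\le m$ for every $i$, so $\varphi(p)=m$. With $u=p$, inequality (2) becomes $\varphi(v)\ge m+\frac12(1-t)|v-p|^2$. Let $t\to0$. ∎

**Lemma 2.** *A jet $(F,V)$ defined on all of $H$ satisfies* (CW) *if and only if $F$ is convex and differentiable, $\nabla F=V$, and $V$ is $1$-Lipschitz.*

*Proof.* For $x,y\in H$ put $R(x,y)=F(x)-F(y)-\langle V(y),x-y\rangle$ and $w=V(x)-V(y)$. Then (CW) reads $R(x,y)\ge\frac12|w|^2$.

If (CW) holds, then

$$
|w|^2\le R(x,y)+R(y,x)=\langle w,x-y\rangle\le|w|\,|x-y| .
$$

Hence $|w|\le|x-y|$ and $0\le R(x,y)\le|x-y|^2$. So $V$ is $1$-Lipschitz and is the Fréchet gradient of $F$. Since $R\ge0$, the function $F$ is the supremum of its tangent planes, and so it is convex.

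Conversely, convexity and Taylor's inequality for a $1$-Lipschitz gradient give

$$
F(y)+\langle V(y),x-w-y\rangle\le F(x-w)\le F(x)-\langle V(x),w\rangle+\tfrac12|w|^2 .
$$

This rearranges to $R(x,y)\ge\frac12|w|^2$. ∎

Lemma 2 proves the necessity of (CW), by restriction to $E$. For sufficiency, it shows that we need only extend $(f,G)$ to a jet $(F,V)$ on $H$ that still satisfies (CW).

### 2.2. The extension

If $E$ is empty, take $F=0$. Otherwise define $\Phi:H\times H\to\mathbb R\cup\{+\infty\}$ by

$$
\Phi(x,v)=\sup_{a\in E}\Big\{f(a)+\langle G(a),x-a\rangle+\tfrac12|v-G(a)|^2\Big\}.
$$

This is the lower bound that (CW) imposes on the value at $x$ when the slope at $x$ is $v$. The hypothesis (CW) says exactly that

$$
\Phi(b,G(b))=f(b)\qquad(b\in E), \tag{3}
$$

the supremum being attained at $a=b$.

Now add the same vector $h$ to $x$ and to $v$. The expression in braces changes by $\langle G(a),h\rangle+\langle v-G(a),h\rangle+\frac12|h|^2$, which **does not depend on $a$**. Therefore

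$$
\Phi(x+h,v+h)=\Phi(x,v)+\langle v,h\rangle+\tfrac12|h|^2 . \tag{4}
$$

**Definition of $(F,V)$.** Let $x\in H$. By (3) and (4), the function $\Phi(x,\cdot)$ is finite at $G(b)+x-b$ for any $b\in E$. Lemma 1 gives it a unique minimizer $V(x)$ and a finite minimum $F(x)=\Phi(x,V(x))$, with

$$
\Phi(x,v)\ge F(x)+\tfrac12|v-V(x)|^2\qquad(v\in H). \tag{5}
$$

**$(F,V)$ extends $(f,G)$.** For $b\in E$, use (3), then minimality, then the term $a=b$ of the supremum:

$$
f(b)=\Phi(b,G(b))\ \ge\ F(b)=\Phi(b,V(b))\ \ge\ f(b)+\tfrac12|V(b)-G(b)|^2 .
$$

Hence $F(b)=f(b)$ and $V(b)=G(b)$.

**$(F,V)$ satisfies (CW).** Let $x,y\in H$ and $h=y-x$. By (4), and then by (5) at the point $y$,

$$
F(x)+\langle V(x),h\rangle+\tfrac12|h|^2=\Phi\big(y,V(x)+h\big)\ \ge\ F(y)+\tfrac12|V(x)-V(y)+h|^2 . \tag{6}
$$

Expand the last square and cancel $\langle V(x),h\rangle+\frac12|h|^2$. What remains is

$$
F(x)\ge F(y)+\langle V(y),x-y\rangle+\tfrac12|V(x)-V(y)|^2 .
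$$

This is (CW) on $H$, and the theorem is proved. ∎

## 3. Comparison with the earlier proofs

The table lists the ingredients of each argument.

| Proof | Setting | Ingredients |
|---|---|---|
| [AM] | general | Zorn's lemma; weak compactness; Kirszbraun's ball lemma; a four-point inequality; Lemma 2 |
| [THG] | finite sets in $\mathbb R^d$ | biconjugation; inversion of subdifferentials; duality between smoothness and strong convexity; nonsmooth convex interpolation |
| [ALM] | general | comparison of planes with paraboloids; a second-difference bound and its transfer to the convex envelope; continuity of finite lower semicontinuous convex functions; the second-difference criterion for $C^{1,1}$ with sharp constant; a sandwich argument for the gradients |
| [DHLL] | general | comparison of planes with paraboloids; sup- and inf-convolutions of paraboloids; the semigroup law; a monotone limit; the theorem that semiconvex and semiconcave functions are $C^{1,1}$ with sharp constant |
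| [FN] | finite sets in $\mathbb R^d$, with an interpolant assumed to exist | minimax duality; Danskin's theorem; strong convexity of the conjugate |
| This paper | general | Lemmas 1 and 2; identity (4) |

The proofs in [ALM] and [DHLL] build a function first. They then invoke a regularity theorem to obtain its gradient, and identify that gradient on $E$ by a separate argument. They also need the converse half of Lemma 2, both for necessity and to obtain (CW) on $H$.

Here the value and the gradient come from the same minimization, and one chain of inequalities identifies both on $E$. Line (6) then gives (CW) on $H$, which carries convexity, differentiability and the sharp constant together.

One could shorten [THG] or [DHLL] by quoting Moreau's theorem on the smoothness of his envelope. That moves the work into the citation, whose proof itself begins with Lemma 1. Section 2 includes that work and uses neither subdifferentials nor conjugates.

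## 4. Two consequences and a remark

The same construction gives two known refinements, for a single function and with almost no extra work.

**Corollary.** *Let $E\ne\emptyset$, let $(f,G)$ satisfy* (CW), *and let $F$ be given by* (1).

1. *$F$ is the smallest convex extension of $(f,G)$ with $M$-Lipschitz gradient.*
2. *$\nabla F$ takes its values in the closed convex hull $K$ of $G(E)$. In particular, if $G$ is bounded, then $\operatorname{Lip}(F)=\sup_E|G|$.*

*Proof.* Again assume $M=1$.

1. If $\widetilde F$ is another such extension, Lemma 2 gives $\widetilde F(x)\ge\Phi(x,\nabla\widetilde F(x))\ge F(x)$.

2. Let $p$ be the point of $K$ nearest to $V(x)$. Projection onto $K$ is $1$-Lipschitz and fixes each $G(a)$, so $|p-G(a)|\le|V(x)-G(a)|$ for all $a\in E$. Hence $\Phi(x,p)\le F(x)$, and (5) forces $V(x)=p\in K$. It follows that $\operatorname{Lip}(F)=\sup_H|V|=\sup_E|G|$. ∎

For finite data in finite dimensions, the minimality and the convex hull property are in [FN]. Deck and Mudarra [DM] obtained extensions with both $\operatorname{Lip}(\nabla F)\le M$ and $\operatorname{Lip}(F)=\sup_E|G|$ in Hilbert spaces, as part of a more general theorem, by means of a Lipschitz-convex envelope.

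**Remark on the constant.** Theorem 1.4 of the preprint [AM] restates the main theorem with $M=\operatorname{Lip}(G)>0$. Its sufficiency part follows from the theorem above: if (CW) holds with this $M$, then $\operatorname{Lip}(G)\le\operatorname{Lip}(\nabla F)\le M=\operatorname{Lip}(G)$.

However, (CW) with this particular $M$ is not necessary for a convex $C^{1,1}$ extension to exist. Restrict the jet of $\max(x-\frac12,0)^2$ to $E=\{0,1\}\subset\mathbb R$. Then $\operatorname{Lip}(G)=1$, while (CW) at $x=1$, $y=0$ reads $\frac14\ge\frac1{2M}$ and forces $M\ge2$. For nonconstant $G$, the optimal value of $\operatorname{Lip}(\nabla F)$ is the least $M$ for which (CW) holds, and formula (1) with that $M$ attains it.
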